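\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\whp}{\textsf{whp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{A short proof of the discontinuous phase transition in the
threshold-$\theta\geq 2$ contact process on random graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nam's theorem on the discrete-time threshold-$\theta$
contact process, $\theta\geq2$, on a random graph with i.i.d.\ degrees at least
$\theta+2$: (i) when the infection probability $p$ is close to $1$, a high
density of infection persists for an exponentially long time; (ii) for every
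$p<1$, any infection of small enough density disappears in logarithmic time.
Both statements follow from a single first moment estimate, which shows that
small subgraphs have barely more edges than vertices. The proof needs only a
finite second moment of the degrees, where Nam assumed all moments, and the
exponent $2$ cannot be lowered.
\end{abstract}

\section{Introduction}

This note concerns the threshold-$\theta$ contact process in discrete time, for
an integer $\theta\geq2$. Fix a graph $G=(V,E)$ and a probability $p$. The
state at time $t\in\{0,1,2,\dots\}$ is the set $X_t\subseteq V$ of
\emph{infected} vertices, and the other vertices are \emph{healthy}. One step of
the process has two stages.
\begin{itemize}
\item A vertex is declared \emph{eligible} if at least $\theta$ of its
neighbors lie in $X_t$.
\item Each eligible vertex is placed in $X_{t+1}$ with probability $p$,
independently of everything else. No other vertex belongs to $X_{t+1}$.
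\end{itemize}

Since one infected neighbor is never enough, a sparse infection has trouble
sustaining itself, and the density of a long-lived state should jump from zero
to a positive value as $p$ increases. Chatterjee and Durrett \cite{cd13} proved
this for random regular graphs of degree at least $\theta+2$. Nam \cite{nam19}
extended their result to the random graph $\mathcal G(n,\mu)$ with degree
distribution $\mu$ (Section~\ref{subsec:def}), assuming that all moments of
$\mu$ are finite. We give a short proof of his main theorem
\cite[Theorem~1.1]{nam19}, with the same conclusions and a weaker moment
assumption. We write \whp{} for ``with probability $1-o(1)$ as $n\to\infty$.''

\begin{theorem}\label{thm:main}
Fix an integer $\theta\geq2$, and suppose that $D\sim\mu$ has
$\P(D\geq\theta+2)=1$ and $\E D^2<\infty$. Then \whp{} the graph
$G_n\sim\mathcal G(n,\mu)$ is such that the threshold-$\theta$ contact process
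on it has the following two properties.
\begin{enumerate}
\item[\textnormal{1.}] For some constants $p_1\in(0,1)$ and
$\ep_1,\gamma_1>0$, whenever $p\geq p_1$ and $|X_0|\geq(1-\ep_1)n$, \whp{} the
bound $|X_t|\geq(1-\ep_1)n$ holds for all $t\leq e^{\gamma_1n}$.
\item[\textnormal{2.}] To each $p\in(0,1)$ correspond constants
$\ep_2(p),C_2(p)>0$ such that, whenever $|X_0|\leq\ep_2n$, \whp{}
$X_{\lfloor C_2\log n\rfloor}=\varnothing$.
\end{enumerate}
\end{theorem}

\noindent The outer \whp{} refers to the graph and the inner ones to the process
on that graph. Our bounds are uniform in $X_0$, which may therefore depend on
$G_n$.

The reason for the theorem is easiest to see on a forest. Let $W^{*l}$ be the set
of vertices with at least $l$ neighbors in $W$. Counting edges shows that in a
forest $|W^{*l}|\leq\frac2l|W|$ for every $l\geq2$. We will see that small sets
in $G_n$ obey almost the same inequality, and this has two consequences.

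\medskip
\noindent$\blacktriangleright$ \textit{A small healthy set stays small.} If all
degrees are at least $\theta+2$, an ineligible vertex has at least three healthy
neighbors. By the case $l=3$, the number of ineligible vertices is at most about
$\frac23$ of the number of healthy ones. For $p$ near $1$, this gain outweighs
the random recoveries.

\medskip
\noindent$\blacktriangleright$ \textit{A small infected set dies out.} By the
case $l=2$, there are hardly more eligible vertices than infected ones. Only a
fraction $p<1$ of them is retained, so the infection decays geometrically.

\medskip
The first results of this kind on homogeneous trees are due to Fontes and
Schonmann \cite{fs08}, who worked in continuous time and with large degree. See
\cite{cd13,nam19} for further history.

\subsection{Results for more general random graphs}

The lower bound on the degrees can be replaced by passing to the
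$(\theta+2)$-core $K_n$ of $G_n$, as in \cite{nam19}. This is the largest vertex
set that induces a subgraph with all degrees at least $\theta+2$.

\begin{theorem}\label{thm:core}
Let $\theta\geq2$, and assume only that $0<\E D^2<\infty$. Then
Theorem~\ref{thm:main}-2 remains true. Moreover, for every small enough
$\ep_1>0$ there are $p_1\in(0,1)$ and $\gamma_1>0$ such that \whp{} $G_n$ has
the following property: whenever $p\geq p_1$ and
$|K_n\setminus X_0|\leq\ep_1n$, \whp{} $|K_n\setminus X_t|\leq\ep_1n$ for all
$t\leq e^{\gamma_1n}$.
\end{theorem}

When the core has linear size (see \cite{jl07} for conditions), this gives the
conclusions of \cite[Theorem~1.4]{nam19} without the high moment assumed there.

\subsection{Discussion and a further problem}

The hypothesis $\E D^2<\infty$ cannot be replaced by $\E D^\kappa<\infty$ for
any $\kappa<2$. For heavier tails, the vertices of highest degree form a clique
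that keeps the infection alive at every $p>0$ (Remark~\ref{rem:sharp}). This
obstructs only the second half of the theorem.

\medskip
\noindent\textbf{Question.} Does Theorem~\ref{thm:main}-1 hold for every $\mu$
supported on $\{\theta+2,\theta+3,\dots\}$?

\subsection{Main techniques}\label{subsec:tech}

Apart from the minimum degree, the proof of Theorem~\ref{thm:main} uses one fact
about the graph.

\begin{proposition}\label{prop:sparse}
Let $0<\E D^2<\infty$ and $\delta\in(0,1)$. There is $\ep>0$ such that \whp,
for all $s\leq\ep n$, every subgraph of $G_n$ with $s$ vertices has at most
$(1+\delta)s$ edges.
\end{proposition}

A deterministic double count turns this into the forest inequality, up to a
factor $1+\delta$.

\begin{proposition}\label{prop:star}
Let $0<\E D^2<\infty$ and $\delta\in(0,1)$. There is $\ep\in(0,1)$ such that
\whp
\begin{equation}\label{eq:star}
|W^{*l}|\leq\frac2l\,(1+\delta)\,|W|
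\qquad\text{for all $l\geq2$ and all $W\subseteq V$ with $|W|\leq\ep n$.}
\end{equation}
\end{proposition}

The plan of controlling the process through the sets $W^{*l}$ is due to
Chatterjee and Durrett \cite{cd13}. They bound these sets by vertex expansion,
in a way that depends on regularity. Nam \cite{nam19} proves two separate
estimates, one for each half of the theorem, using Kim's cut-off line algorithm,
large deviations for heavy-tailed sums and a truncation of high degrees. His
estimate for $W^{*2}$ requires $|W|\to\infty$, so the extinction proof also
needs a comparison with a biased random walk and repeated attempts to remove the
last infections. None of these tools is needed here. In particular,
\eqref{eq:star} holds down to $|W|=1$, so extinction follows by iterating an
expectation. Section~\ref{subsec:survival} is the survival argument of
\cite{cd13}, and Section~\ref{subsec:extinction} runs the last stage of their
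extinction argument from time $0$, with the help of a stopping time.

First moment bounds on the density of small subgraphs are classical; see
{\L}uczak \cite{l91} for Erd\H{o}s--R\'enyi graphs. For the configuration model,
such bounds are proved under an exponential moment by Janson and Luczak
\cite[Lemma~5.1]{jl07} and by Anantharam and Salez \cite{as16}, and for bounded
degrees by Klippel \cite{k26}. We follow the same method, together with the
standard reduction to a subgraph of minimum degree two. The observation that
handles large degrees is that two half-edges at each vertex then account for
almost all half-edges of the subgraph, and choosing them costs only a second
moment. We are not aware of an earlier statement of
Proposition~\ref{prop:sparse} in this generality. Limiting a threshold process
by counting edges in small subgraphs is also a known idea in bootstrap
percolation; see Feige, Krivelevich and Reichman \cite{fkr17}.

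\subsection{Definition of the random graph $\mathcal G(n,\mu)$}\label{subsec:def}

We use the configuration model on $V=\{1,\dots,n\}$, as in \cite{nam19}.
\begin{itemize}
\item The degrees $D_1,\dots,D_n$ are i.i.d.\ with law $\mu$, conditioned on
$N:=\sum_vD_v$ being even. (If $\mu$ charges only odd integers, $n$ is taken
even.)
\item Vertex $v$ receives $D_v$ half-edges, and a uniform perfect matching of
the $N$ half-edges gives the edges of $G_n$.
\end{itemize}
The conditioning event has probability $\frac12(1+(\E(-1)^D)^n)$, which is
bounded away from $0$. So the weak law of large numbers still applies to the
degrees.

Let $e(v,W)$ be the number of half-edges at $v$ whose partner is at a vertex of
$W$, and let $e(S)$ be the number of edges with both ends in $S$. As in the
proofs of \cite{nam19}, neighbors are counted with multiplicity:
\[
W^{*l}:=\{v\in V:\ e(v,W)\geq l\},
\]
and the eligible set is $X_t^{*\theta}$. Remark~\ref{rem:multi} shows that
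Theorem~\ref{thm:main} is unchanged if only distinct neighbors are counted.

\subsection{Organization}

Section~\ref{sec:structure} proves Propositions~\ref{prop:sparse}
and~\ref{prop:star}, and Section~\ref{sec:dynamics} deduces the theorems. The
only outside results used are the law of large numbers and Hoeffding's
inequality.

\section{Structural analysis of random graphs}\label{sec:structure}

\subsection{Proof of Proposition~\ref{prop:sparse}}

\noindent\textit{The degrees.} By the law of large numbers, there is a constant
$M\geq1$ such that \whp
\begin{equation}\label{eq:deg}
\sum_{v\in V}D_v^2\leq Mn\qquad\text{and}\qquad N\geq\frac{4n}{M}.
\end{equation}
For $1\leq s\leq n$ put
\[
\eta_s:=\max_{|S|=s}\ \frac1n\sum_{v\in S}D_v^2,
\qquad x_s:=e^2M^3\eta_s^{\delta}.
\]
For any $L$ we have
$\eta_s\leq L^2s/n+\frac1n\sum_vD_v^2\one_{\{D_v>L\}}$. The last term converges
in probability to $\E[D^2\one_{\{D>L\}}]$, which is arbitrarily small for large
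$L$. Hence $x_s\to0$ in probability for each fixed $s$. Also, choosing first $L$
large and then $\ep\in(0,1)$ small, we get that \whp
\begin{equation}\label{eq:half}
x_s\leq\tfrac12\qquad\text{for all }s\leq\ep n.
\end{equation}
Condition on a degree sequence satisfying \eqref{eq:deg} and \eqref{eq:half}.
Note that then $\eta_s\leq1$ for $s\leq\ep n$.

\medskip
\noindent\textit{A minimal counterexample.} Call a subgraph \emph{dense} if it
has more than $1+\delta$ times as many edges as vertices. Every dense subgraph
contains one that is minimal under inclusion. Let $H$ be a minimal dense
subgraph, with vertex set $S$ of size $s\leq\ep n$. Since no edge can be
deleted, $H$ has exactly $m=s+r$ edges, where
\[
r=\lfloor\delta s\rfloor+1,\qquad\text{so that}\qquad\delta s<r\leq s.
\]
Deleting a vertex of degree $0$ or $1$ would leave a dense subgraph, so all
degrees in $H$ are at least $2$. Thus the set $T$ of the $2m$ half-edges of $H$
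consists of two half-edges at each vertex of $S$ and $2r$ further half-edges at
$S$. Moreover, the matching pairs $T$ within itself.

\medskip
\noindent\textit{The first moment.} By Cauchy--Schwarz, a set $S$ of size $s$
carries at most $(sn\eta_s)^{1/2}$ half-edges. So the number of candidates for
$T$ is at most
\[
\sum_{|S|=s}\Big(\prod_{v\in S}D_v^2\Big)\frac{(sn\eta_s)^r}{(2r)!}
\ \leq\ \frac{(Mn)^s}{s!}\cdot\frac{(sn\eta_s)^r}{(2r)!},
\]
where we used $\sum_{|S|=s}\prod_{v\in S}D_v^2\leq(\sum_vD_v^2)^s/s!$. A given
set of $2m\leq N$ half-edges is paired within itself with probability
\[
\frac{2m-1}{N-1}\cdot\frac{2m-3}{N-3}\cdots\frac{1}{N-2m+1}
\ \leq\ \Big(\frac{2m}{N}\Big)^m\ \leq\ \Big(\frac{Ms}{n}\Big)^{s+r},
\]
by $m\leq2s$ and \eqref{eq:deg}. When we multiply the two bounds, the powers of
$n$ cancel. Since $s^j/j!\leq e^s$ for all $j$, the probability that there is a
minimal dense subgraph on $s$ vertices is at most
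\[
M^{2s+r}\,\frac{s^s}{s!}\,\frac{s^{2r}}{(2r)!}\,\eta_s^{\,r}
\ \leq\ \big(e^2M^3\eta_s^\delta\big)^s=(x_s)^s.
\]
Finally, for any fixed $s_0$, \eqref{eq:half} gives
$\sum_{1\leq s\leq\ep n}(x_s)^s\leq x_1+\dots+x_{s_0}+2^{-s_0}$, and
$x_1+\dots+x_{s_0}\to0$ in probability. As $s_0$ is arbitrary, \whp{} there is
no dense subgraph on at most $\ep n$ vertices. \qed

\subsection{Proof of Proposition~\ref{prop:star}}

By Proposition~\ref{prop:sparse}, we can choose $\ep\in(0,1)$ so that \whp{}
$e(S)\leq(1+\delta/3)|S|$ whenever $|S|\leq3\ep n$. Assume that this holds.

The case $W=\varnothing$ is trivial, so let $0<|W|\leq\ep n$ and $l\geq2$.
Choose $A\subseteq W^{*l}$ with $|A|=\min\{|W^{*l}|,2|W|\}$, and put
$S=W\cup A$, so that $|S|\leq3|W|$. Sum the degrees in the subgraph induced by
$S$, first over $W$ and then over $A\setminus W$. Since
$\sum_{v\in W}e(v,S)=\sum_{v\in S}e(v,W)$, we obtain
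\[
2e(S)=\sum_{v\in S}e(v,W)+\sum_{v\in A\setminus W}e(v,S)
\ \geq\ l|A|+2|A\setminus W|.
\]
On the other hand,
\[
2e(S)\leq2|S|+\tfrac{2\delta}{3}|S|\ \leq\ 2|W|+2|A\setminus W|+2\delta|W|.
\]
Therefore $l|A|\leq2(1+\delta)|W|$. In particular $|A|<2|W|$, which forces
$A=W^{*l}$ and proves \eqref{eq:star}. \qed

\section{The discontinuous phase transition}\label{sec:dynamics}

In each proof we fix a graph satisfying \eqref{eq:star} for a specified
$\delta$, and $\P$, $\E$ refer to the process on that graph. Given $X_t$, the
states of the vertices at time $t+1$ are independent. We can thus apply
Hoeffding's inequality \cite{h63}: if $Z$ is a sum of at most $n$ independent
$\{0,1\}$-valued variables and $a>0$, then
\begin{equation}\label{eq:hoeff}
\P(Z\geq\E Z+an)\leq e^{-2a^2n}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}-1}\label{subsec:survival}

Let $\ep_1$ be given by Proposition~\ref{prop:star} with $\delta=\frac18$, so
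that $|W^{*3}|\leq\frac34|W|$ whenever $|W|\leq\ep_1n$. Set
\[
p_1=1-\frac{\ep_1}{16},\qquad\gamma_1=\frac{\ep_1^2}{64},
\]
and let $W_t=V\setminus X_t$ be the healthy set. Every $v\notin W_t^{*3}$ is
eligible, because $e(v,X_t)=D_v-e(v,W_t)\geq(\theta+2)-2$. So if $p\geq p_1$ and
$|W_t|\leq\ep_1n$, then
\begin{equation}\label{eq:drift1}
\E\big[\,|W_{t+1}|\ \big|\ X_t\big]\leq|W_t^{*3}|+(1-p)n
\leq\Big(\frac34+\frac1{16}\Big)\ep_1n\leq\frac78\,\ep_1n.
\end{equation}
By \eqref{eq:hoeff} with $a=\ep_1/8$, the conditional probability that
$|W_{t+1}|>\ep_1n$ is then at most $e^{-2\gamma_1n}$. Starting from
$|W_0|\leq\ep_1n$ and summing over the first time the bound fails, we find that
$|W_t|\leq\ep_1n$ for all $t\leq e^{\gamma_1n}$ with probability at least
$1-e^{-\gamma_1n}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}-2}\label{subsec:extinction}

Let $\ep_2$ be given by Proposition~\ref{prop:star} with $\delta=1-p$, and put
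$\lambda=p(1+\delta)=1-(1-p)^2\in(0,1)$. Every eligible vertex lies in
$X_t^{*2}$. So if $|X_t|\leq\ep_2n$, then
\begin{equation}\label{eq:drift2}
\E\big[\,|X_{t+1}|\ \big|\ X_t\big]\leq p\,|X_t^{*2}|\leq\lambda|X_t|.
\end{equation}
Suppose $|X_0|\leq\ep_2n$, and let $\tau=\inf\{t:|X_t|>\ep_2n\}$. By
\eqref{eq:drift2} and \eqref{eq:hoeff} with $a=(1-\lambda)\ep_2$, we have
$\P(\tau\leq t)\leq te^{-2a^2n}$. Also, by \eqref{eq:drift2},
\[
\E\big[|X_{t+1}|\one_{\{\tau>t+1\}}\big]
\leq\E\big[|X_{t+1}|\one_{\{\tau>t\}}\big]
\leq\lambda\,\E\big[|X_t|\one_{\{\tau>t\}}\big].
\]
Iterating and applying Markov's inequality gives
\[
\P(X_t\neq\varnothing)\leq\E\big[|X_t|\one_{\{\tau>t\}}\big]+\P(\tau\leq t)
\leq\lambda^tn+te^{-2a^2n}.
\]
With $C_2=2/\log(1/\lambda)$ and $t=\lfloor C_2\log n\rfloor$, the right side is
$O(1/n)$. \qed

\medskip
One set of good graphs can serve for all $p$ at once. Intersect the events
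\eqref{eq:star} for $\delta=1/k$, $2\leq k\leq k_n$, where $k_n\to\infty$ slowly
enough, and for a given $p$ use a fixed $k$ with $1/k\leq1-p$.

\subsection{Proof of Theorem~\ref{thm:core}}

Section~\ref{subsec:extinction} did not use the minimum degree. In
Section~\ref{subsec:survival}, $\ep_1$ may be decreased freely, and we now take
$W_t=K_n\setminus X_t$. Every $v\in K_n\setminus W_t^{*3}$ has
$e(v,X_t)\geq e(v,K_n)-e(v,W_t)\geq\theta$. So \eqref{eq:drift1} still holds,
and the rest of the proof is the same. \qed

\medskip
We end with two remarks on the hypotheses of Theorem~\ref{thm:main}.

\begin{remark}[Loops and multiple edges]\label{rem:multi}
Suppose that only distinct neighbors are counted. This can only shrink the
eligible set, so \eqref{eq:drift2} is unaffected. Eligibility changes only at
vertices incident to a loop or a multiple edge. Given degrees satisfying
\eqref{eq:deg}, the expected number of loops and of pairs of parallel edges is
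at most
\[
\frac{\sum_vD_v^2}{N-1}+\frac{(\sum_vD_v^2)^2}{(N-1)(N-3)}=O(1).
\]
Hence \whp{} there are at most $\ep_1n/16$ such vertices, and the last
inequality in \eqref{eq:drift1} leaves room for them.
\end{remark}

\begin{remark}[The exponent $2$]\label{rem:sharp}
Let $\P(D\geq k)\sim ck^{-\alpha}$ with $1<\alpha<2$, so that all moments of
order below $\alpha$ are finite. Fix $\beta\in(1/2,1/\alpha)$ and let
$S=\{v:D_v\geq n^\beta\}$. Then \whp{} $|S|=\Theta(n^{1-\alpha\beta})$ and
$N=O(n)$. For distinct $u,v\in S$, reveal the partners of the half-edges at $u$
one at a time. This takes at least $D_u/2$ steps, and until an edge to $v$
appears, each step creates one with probability at least $D_v/N$. So $u$ and $v$
are non-adjacent with probability at most
$\exp(-D_uD_v/(2N))=\exp(-\Omega(n^{2\beta-1}))$, and \whp{} $S$ is a clique.

Now fix any $p>0$ and start from $X_0=S$, which has density $o(1)$. As long as
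$|X_t\cap S|>\theta$, all of $S$ is eligible, so $|X_{t+1}\cap S|$ is binomial
with parameters $|S|$ and $p$. It is at most $\theta$ with probability
$e^{-\Omega(|S|)}$. The infection therefore survives for time
$\exp(\Omega(n^{1-\alpha\beta}))$ \whp, and the conclusion of
Theorem~\ref{thm:main}-2 fails. Amini and Fountoulakis \cite{af14} found a
related effect of high-degree vertices in bootstrap percolation.
\end{remark}

\end{document}
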